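\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{example}[lemma]{EXAMPLE}
\newtheorem{definition}[lemma]{DEFINITION}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathcal B_b}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Gluing of diffusions along arbitrary seams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a closed, locally connected subset of a locally compact space $Y$, and let an elliptic Bauer diffusion be given on $Y\setminus S$ for which $S$ is nowhere thin. We prove that it extends to an elliptic Bauer diffusion on $Y$ if and only if it has enough entrance laws.

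Consequently, diffusions can be glued along non-thin sets by arbitrary proper continuous maps into locally connected spaces, with no change off the seam. If changes in an arbitrarily small neighborhood of the seam are allowed, neither non-thinness nor local connectedness is needed. Examples show that both are needed for exact gluing, and that Dirichlet forms cannot yield the result.
\end{abstract}

\section{Bauer diffusions and stable sets}\label{intro}

Darning replaces a compact set by one point and asks for a diffusion on the new space which is the given one elsewhere. The symmetric theory \cite{CF} underlies Brownian motion on spaces of varying dimension and its heat kernel estimates \cite{CL,Ooi}. Hansen \cite{Ha} freed the construction from symmetry. He showed that a strongly stable compact can be darned within the class of Bauer diffusions, so that the operation may be repeated.

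In these works the seam consists of finitely many points. For larger seams, the constructions known to us require regularity: smooth boundaries \cite{SU,BCP}, trace theorems for Dirichlet forms \cite{HK}, or a graph structure \cite{DS}. General boundary theory \cite{Mo,Ma} analyzes an extension which is already given. Here we settle the existence problem for all locally connected, nowhere thin seams, in Hansen's class of elliptic diffusions.

\begin{example}\label{balls}
Take closed balls $B_1\subset\R^{d_1}$ and $B_2\subset \R^{d_2}$, $d_1,d_2\ge2$, and sew them together by any continuous surjection $\partial B_1\to\partial B_2$, possibly a space-filling one. We look for a diffusion which is Brownian motion inside each ball, can cross the seam near each of its points, and has continuous harmonic functions.
\end{example}

All spaces are locally compact with countable base. A \emph{domain} is a connected open set, and $\B$ denotes the bounded Borel functions. A \emph{diffusion} $\X$ on $X$ is a Hunt process whose paths are continuous in the one-point compactification $X\cup\{\Delta\}$, where $\Delta$ is the cemetery. For open $O$ and Borel $A$ let $\tau_O:=\inf\{t\ge0\colon X_t\notin O\}$, $T_A:=\inf\{t>0\colon X_t\in A\}$ and
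\[
H_Of:=\EE^\cdot[f(X_{\tau_O});\tau_O<\infty],\quad p_O:=\EE^\cdot\tau_O,\quad
R^O_\alpha f:=\EE^\cdot\!\int_0^{\tau_O}\!e^{-\alpha t}f(X_t)\,dt .
\]
We write $R_\alpha:=R^X_\alpha$. The \emph{restriction} of $\X$ to $O$ is the process killed at $\tau_O$. A point $x$ is \emph{regular} for $A$ if $\PP^x[T_A=0]=1$. A closed set is \emph{stable} if all its points are regular for it.

\begin{definition}
Following {\rm\cite{Ha}}, $\X$ is a \emph{Bauer diffusion} if $X$ has a base of relatively compact open sets $V$ such that
\begin{itemize}
\item[$(D_1)$] $p_V$ is finite and continuous on $V$ and tends to $0$ at $\partial V$;
\item[$(D_2)$] $H_Vf$ is continuous on $V$ for every $f\in\B$, and $H_V(x,\cdot)$ tends weakly to the Dirac measure at $z$ as $x\to z\in\partial V$.
\end{itemize}
A diffusion is \emph{elliptic} if $\PP^x[T_A<\tau_O]>0$ for every domain $O$, every $x\in O$ and every open $A\neq\emptyset$ in $O$.
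\end{definition}

The state space of a Bauer diffusion is locally connected and has no isolated points (see \cite[Section 1]{Ha}). For Bauer diffusions our ellipticity is that of \cite[Section 2]{Ha}. Indeed, $\PP^\cdot[T_A<\tau_O]$ is hyperharmonic on $O$; conversely, our condition makes the zero set of a harmonic function $h\ge 0$ open. A chain argument shows that being an elliptic Bauer diffusion is a local property.

It will be convenient to work with the condition
\begin{itemize}
\item[(SF)] $R^O_\alpha f$ is continuous on $O$ for all open $O$, $\alpha>0$ and $f\in\B$.
\end{itemize}

\begin{lemma}\label{SF}
\begin{itemize}
\item[\rm(1)] Every Bauer diffusion satisfies {\rm(SF)}.
\item[\rm(2)] If $X$ is compact and $R_\alpha(\B)\subset\C(X)$ for all $\alpha>0$, then $\X$ is a Feller process and satisfies {\rm(SF)}.
\item[\rm(3)] Assume {\rm(SF)} and let $O$ be open. Then:
\begin{itemize}
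\item[\rm(a)] $\EE^\cdot e^{-\alpha\tau_O}\to0$ locally uniformly on $O$ as $\alpha\to\infty$.
\item[\rm(b)] $h:=\EE^\cdot[e^{-\beta\tau_O}f(X_{\tau_O});\tau_O<\infty]$ is continuous on $O$ for $\beta\ge0$, $f\in\B$.
\item[\rm(c)] $\EE^\cdot e^{-T_K}$ is lower semicontinuous for closed $K$. If $a\in\partial O$ is regular for $X\setminus O$, $G$ is an open neighborhood of $a$ and $t>0$, then $\PP^x[\tau_O\le t,\ \tau_O<\tau_G]\to1$ as $x\to a$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $v:=R^O_\alpha f$ and let $V$ be in the base, $\ov V\subset O$. On $V$,
\[
v=H_Vv+\EE^\cdot\int_0^{\tau_V}(f-\alpha v)(X_t)\,dt .
\]
The first term is continuous and the second is bounded by $2\|f\|p_V$. If $\ov V$ lies in a fixed set $V_0$ of the base, then $p_V=p_{V_0}-H_Vp_{V_0}$, which is uniformly small for small $V$.

(3) Since $\EE^\cdot e^{-\alpha\tau_O}=1-\alpha R^O_\alpha1$, (a) follows from Dini's theorem. The Markov property gives
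\begin{equation}\label{approx}
|h-\alpha R_{\alpha+\beta}h|\le 2\|f\|\,\EE^\cdot e^{-\alpha\tau_O}\quad\text{on }O,
\end{equation}
whence (b). The function $\EE^\cdot e^{-T_K}$ is $1$-excessive, hence an increasing limit of continuous functions. Together with (a) this yields (c).

(2) For $f\in\C(X)$, $\alpha R_\alpha f\to f$ boundedly and pointwise. So $R_\alpha$ has dense range in $\C(X)$, and $\X$ is Feller. Feller processes satisfy (a). Now apply (\ref{approx}) to $h=R_\beta f-R^O_\beta f$.
\end{proof}

The first part of the next lemma is a variant of an argument of Herv\'e used in \cite[Lemma 5.1]{Ha}.

\begin{lemma}\label{bauer}
Let $X$ be locally connected without isolated points, and let $\X$ be elliptic and satisfy {\rm(SF)}. Then every point has arbitrarily small connected, stable, compact neighborhoods, and $\X$ is a Bauer diffusion.
\end{lemma}

\begin{proof}
Let $O'$ be a relatively compact open neighborhood of $x$. Choose a domain $O$ with $\ov O\subset O'$ and a connected compact neighborhood $L\subset O$ of $x$. Put
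\[
q_k:=\EE^\cdot\int_0^\infty\exp\Bigl(-t-k\int_0^t1_{X\setminus O}(X_s)\,ds\Bigr)1_L(X_t)\,dt .
\]
Then $q_k=R_1(1_L-k1_{X\setminus O}q_k)$ is continuous, and $q_k\ge R^O_11_L\ge2a$ on $L$ for some $a>0$. On $\partial O'$ the $q_k$ decrease to $0$. So some $q=q_k$ is less than $a$ on $\partial O'$, and $C:=O'\cap\{q\ge a\}$ is a compact neighborhood of $L$.

By Dynkin's formula, $q(X_t)$ is a strict submartingale while $X_t$ is in $\{q>0\}\setminus L$. Hence every $y\in C\setminus L$ is regular for $\{q>q(y)\}$. So $C$ is stable, and $q$ has no local maximum in $C\setminus L$. Thus every nonempty, relatively open, compact subset of $C$ meets $L$, and $C$ is connected.

Now let $O$ be a relatively compact open neighborhood of $x$ whose closure is a proper subset of a domain $O_1$. Cover $\partial O$ by finitely many stable compacts not containing $x$, and remove them from $O$. We obtain an open neighborhood $V$ of $x$ with stable complement. On $V$,
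\[
\EE^\cdot e^{-\tau_V}\ge\min\nolimits_{\ov O}R_11_{O_1\setminus\ov O}>0 ,
\]
so $p_V$ is bounded. As $p_V=R_1^V(1+p_V)$, Lemma \ref{SF} yields $(D_1)$ and $(D_2)$.
\end{proof}

\section{Extension and gluing}\label{results}

Let $Y$ be a space without isolated points, let $S\subset Y$ be closed, and let $\X$ be an elliptic Bauer diffusion on $U:=Y\setminus S$ with lifetime $\sigma$. An \emph{extension} of $\X$ is a diffusion on $Y$ whose restriction to $U$ is $\X$. That $S$ is nowhere thin is expressed as follows.
\begin{itemize}
\item[(A)] For all $z\in S$, neighborhoods $O$ of $z$ and $t>0$,
\[
\PP^x[\sigma\le t,\ X_s\in O\text{ for all }s<\sigma]\to1\qquad\text{as } U\ni x\to z .
\]
\end{itemize}
By (A) and the strong Markov property, a path passes only finitely often from a small neighborhood of a point of $S$ to the outside of a larger one. So on $\{\sigma<\infty\}$ the paths converge in $Y\cup\{\Delta\}$. Moreover, $S$ is stable for every extension. If $S$ is locally connected, then so is $Y$, because points near $S$ are joined to $S$ by small trajectories.

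\begin{definition}
An \emph{entrance} at $z\in S$ is a $\sigma$-finite measure $\nu$ on continuous paths $(X_t)_{0<t<\sigma}$ in $U$, Markovian with the semigroup of $\X$, such that $X_t\to z$ as $t\to0$, $\nu(1-e^{-\sigma})<\infty$, and the paths leaving any given neighborhood of $z$ have finite mass.
\end{definition}

\begin{theorem}\label{main}
Suppose that $S$ is locally connected and satisfies {\rm(A)}. Then $\X$ has an extension which is an elliptic Bauer diffusion if and only if
\begin{itemize}
\item[\rm(E)] for every domain $O$ meeting $S$ and every component $C$ of $O\setminus S$, there is an entrance $\nu$ at some point of $O\cap S$ with $\nu[T_C<\tau_O]>0$.
\end{itemize}
\end{theorem}

For $Y=[0,\infty)$ and $S=\{0\}$, condition (A) says that $0$ is accessible, and (A) with (E) says that $0$ is a regular boundary in Feller's classification \cite{Fe}. So Feller's criterion remains valid for every locally connected boundary. In gluing problems, (E) holds automatically.

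\begin{theorem}\label{glue}
Let $\X$ be an elliptic Bauer diffusion on $X$, and let $U\subset X$ be open with stable complement. Let $\vp$ be any proper continuous map from $\partial U$ into a locally connected space $S$. Let $Y$ be obtained from the sum of $\ov U$ and $S$ by identifying each $a\in\partial U$ with $\vp(a)$. If $Y$ has no isolated points, then $Y$ carries an elliptic Bauer diffusion which has the same restriction to $U$ as $\X$.
\end{theorem}

\begin{remark}{\rm
(1) Let $K\subset X$ be stable and let $\vp\colon K\to S$ be a proper continuous surjection. With $U=X\setminus K$, the space $Y$ is the quotient of $X$ by $\vp$. If $K$ is locally connected, then so is $S$, and \emph{every} such identification is admissible, provided it creates no isolated point. The darning of \cite{Ha} is the case where $S$ is one point.

(2) The theorem solves Example \ref{balls}. It also shows that Brownian motion in any Dirichlet regular open set $U\subset\R^d$ with locally connected boundary extends to an elliptic Bauer diffusion on $\ov U$.

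(3) The diffusion we construct is not canonical. In general it is not symmetric, and it spends time on the seam. We claim no Harnack inequality or heat kernel bound for it. Symmetry cannot be achieved in general (Example \ref{nosym}).
}\end{remark}

Neither stability nor local connectedness can be omitted from Theorem \ref{glue} (Example \ref{noglue}). But the obstruction disappears if we may alter the diffusion near the seam.

\begin{theorem}\label{soft}
Let $\X$ be an elliptic Bauer diffusion on $X$, let $K\subset X$ be any closed set, and let $\vp\colon K\to S$ be any proper continuous surjection such that the quotient $Y$ has no isolated points. For every closed neighborhood $N$ of $S$ in $Y$, there is an elliptic Bauer diffusion on $Y$ which has the same restriction to $Y\setminus N$ as $\X$.
\end{theorem}

To prove Theorem \ref{main} we first build a diffusion inside the seam, which runs down a dense network of arcs. We then open countably many entrances, one at a time. An entrance has infinitely many small excursions, and we have no control over where they end. The network must therefore be so flat at the entrance points that these excursions form a small perturbation.

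Let $\Sigma$ be a compact, connected, locally connected metrizable space. By Bing and Moise \cite{Bi,Moi} it has a compatible geodesic metric $d$. A \emph{network} with root $o\in\Sigma$ is a finite or infinite sequence of parametrized arcs $I_n=\gamma_n([0,1])$ with the following property. If
\[
\Lambda_0:=\{o\},\qquad\Lambda_n:=\Lambda_{n-1}\cup I_n,\qquad\Lambda:=\bigcup\nolimits_n\Lambda_n ,
\]
then $I_n\cap\Lambda_{n-1}$ is either $\{\gamma_n(0)\}$ (a \emph{leaf}) or $\{\gamma_n(0),\gamma_n(1)\}$ (a \emph{bridge}).

A \emph{descent} moves from a point of $I_n\setminus\Lambda_{n-1}$ along $I_n$ to an endpoint in $\Lambda_{n-1}$, and continues in this way. As for the Faber--Schauder system, $f\in\C(\Lambda_n)$ is extended to a function $Q_nf$ on $\Lambda$ which is constant on each later leaf and affine in the parameter on each later bridge. Thus $Q_nf(x)$ is an average of $f$ over the points where the descents from $x$ reach $\Lambda_n$. Let $\mathcal L_n$ be the set of all $w\in\C(\Lambda_n)$ which vanish on $\Lambda_{n-1}$ and for which $w\circ\gamma_n$ is $1$-Lipschitz.

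\begin{proposition}\label{net}
Let $o,z_1,z_2,\ldots\in\Sigma$, and let $\beta_j\colon[0,\infty)\to[0,\infty)$ be increasing functions vanishing exactly at $0$. There is a network with root $o$ such that:
\begin{itemize}
\item[\rm(N1)] $\Lambda$ is dense and contains all $z_j$.
\item[\rm(N2)] For all $n$ and $f\in\C(\Lambda_n)$, $Q_nf$ extends continuously to $\Sigma$.
\item[\rm(N3)] For every $\eta>0$ there is $n$ such that, for all $x\in\Lambda$, the arcs $I_l$, $l>n$, used by descents from $x$ lie in the ball $B(x,\eta)$.
\item[\rm(N4)] For all $n,j$ there is a constant $c_{nj}$ such that
\[
|Q_nw(x)-Q_nw(z_j)|\le c_{nj}\,\beta_j(d(x,z_j)),\qquad w\in\mathcal L_n,\ x\in\Sigma .
\]
\end{itemize}
\end{proposition}

The proposition is proved in Section \ref{proof-net}. By (N2), each $Q_n$ becomes a Markov kernel from $\Sigma$ to $\Lambda_n$ which preserves continuity.

\section{Proof of Theorems \ref{main} and \ref{glue}}\label{proof-main}

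\begin{lemma}\label{exit}
Let $\X$ be an elliptic Bauer diffusion on $X$ and let $K=X\setminus U$ be stable. Let $O$ be a domain meeting $K$, and let $A\ne\emptyset$ be an open subset of $O\cap U$. Then the restriction of $\X$ to $U$ has an entrance $\nu$ at some point of $O\cap\partial U$ with $\nu[T_A<\tau_O]>0$.
\end{lemma}

\begin{proof}
We use Maisonneuve's exit system \cite[Theorems 4.1 and 5.1]{Ma}. Let $\mathcal G$ be the set of left endpoints $g>0$ of the excursion intervals from $K$. Since $K$ is stable, there are a continuous additive functional $L$ carried by $K$ and a kernel $(\nu^a)_{a\in K}$ such that
\[
\EE^x\sum_{g\in\mathcal G}\psi_g\,F\circ\theta_g=\EE^x\int_0^\infty\psi_s\,\nu^{X_s}(F)\,dL_s
\]
for predictable $\psi\ge0$ and measurable $F\ge0$. Moreover, $\nu^a(1-e^{-T_K})\le1$, and $(X_t)_{t>0}$ is Markovian under $\nu^a$ with the semigroup of $\X$.

Fix $x\in O\cap K$. If $M$ is compact and $G\supset M$ is open, then $\max_M\EE^\cdot e^{-\tau_G}<1$. So the sum of $e^{-g}$ over all excursions which start in $M$ and leave $G$ has finite expectation. Using countably many pairs $(M,G)$, we see that for $\PP^x\otimes dL$-almost all $(\omega,s)$ the measure $\nu^{X_s}$, with paths killed on leaving $U$, is an entrance at $X_s$.

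By ellipticity, with positive $\PP^x$-probability some excursion starts in $O$ and enters $A$ before leaving $O$. The exit formula now provides $\nu$.
\end{proof}

Applied to an extension, the lemma shows that (E) is necessary in Theorem~\ref{main}.

\begin{proof}[Proof of Theorem \ref{glue}, assuming Theorem \ref{main}]
The quotient map $\pi$ is proper. So every sequence in $U$ converging to $z\in S$ has a subsequence converging in $X$ to a point of $\vp^{-1}(z)$, and (A) follows from Lemma \ref{SF}(3c).

Let $O$ and $C$ be as in (E). The set $C$ is open and $O$ is connected, so $C$ has a limit point in $O\cap S$. Hence there is $a\in\partial U$, in the closure of $C$ in $X$, with $\vp(a)\in O$. Choose a domain $O'\ni a$ in $X$ with $\pi(O'\cap\ov U)\subset O$, and apply Lemma \ref{exit} to $O'$ and $C\cap O'$. An entrance at $a'\in\partial U$ is also an entrance at $\vp(a')$ in $Y$. So (E) holds.
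\end{proof}

It remains to construct the extension in Theorem \ref{main}.

\paragraph{Step 1. Reduction to a compact space.}
The components of $S$ have pairwise disjoint neighborhoods. Diffusions on the members of an open cover which agree on the intersections can be pieced together (\cite{CP}; for Bauer diffusions see also \cite[Theorem 1.9]{Ha}). So it suffices to construct the extension on an arbitrarily small open neighborhood $W$ of one component $S_0$.

By (A), the function equal to $\EE^\cdot(1-e^{-\sigma})$ on $U$ and to $0$ on $S$ is continuous. Choose an open $W_0\supset S_0$ with $\ov{W_0}\cap S=S_0$, on which this function is majorized by a function in $\C_0(Y)$. By Lemma \ref{bauer}, we may cover $\partial W_0$ by stable compacts in $U$ forming a locally finite family in $Y$. Removing them from $W_0$ we obtain $W$.

Let $E:=W\cup\{\Delta\}$ be the one-point compactification of $W$, and $U_0:=W\setminus S_0$. Let $\rho$ be the exit time of $\X$ from $U_0$, and $\xi\in S_0\cup\{\Delta\}$ the exit position in $E$. Then, for every $z\in S_0\cup\{\Delta\}$,
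\begin{equation}\label{attract}
(\rho,\xi)\to(0,z)\quad\text{in $\PP^x$-probability as }U_0\ni x\to z .
\end{equation}
For $z\in S_0$ this is (A). For $z=\Delta$ we have $\rho\to0$ by the choice of $W_0$ and Lemma \ref{SF}(3c). Further, let $M\subset S_0$ be compact and let $M'$ be a compact neighborhood of $M$ in $W$. By (A) and Lemma \ref{SF}(3a), $\PP^y[\rho\le t,\ \xi\in M]\to0$ as $t\to0$, uniformly in $y\in U\cap\partial M'$. Hence $\xi\to\Delta$.

\paragraph{Step 2. Choice of the network.}
Fix a countable base $\mathcal O$ of relatively compact domains in $W$. For each $O\in\mathcal O$ meeting $S_0$ and each component of $O\setminus S_0$, choose an entrance as in (E), and stop its paths at $\rho$. We obtain countably many measures $\nu_j$, starting at points $z_j\in S_0$. The distribution $\mu_j$ of $\xi$ under $\nu_j$ is finite outside each neighborhood of $z_j$.

If $S_0$ is compact, let $\Sigma:=S_0$ and choose any $o\in\Sigma$. Otherwise let $\Sigma:=S_0\cup\{\Delta\}$ and $o:=\Delta$. In either case $\Sigma$ is locally connected, since a continuum cannot fail to be so at just one point \cite[Chapter V]{Na}.

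Choose $\beta_j$ as in Proposition \ref{net} with $\int_\Sigma\beta_j(d(x,z_j))\,\mu_j(dx)<\infty$, and take the corresponding network. Let $Z$ be the countable set consisting of $o$, the $z_j$ and the endpoints of all arcs, with $\Delta$ removed.

\paragraph{Step 3. A diffusion which only descends.}
Let $m_n$ be a measure on the parameter interval of $I_n\setminus\Lambda_{n-1}$ which has full support, has an atom at each point of $Z$ there, and has mass
\[
\|m_n\|\le2^{-n}\big/\bigl(1+\max\nolimits_{j\le n}c_{nj}\bigr).
\]
On $I_n$ consider the diffusion in natural scale with speed measure $m_n$. It is stopped at $\Lambda_{n-1}$, and reflected at the free end if $I_n$ is a leaf. Its Green kernel is $g_n(s,t)\,m_n(dt)$, where $g_n(s,t)=s\wedge t$ for a leaf and $g_n(s,t)=s\wedge t-st$ for a bridge.

Starting from $x\in\Lambda$, run these diffusions one after the other, and stop at $o$. For $f\in\B$, the resolvent $v=R^0_\alpha f$ of this process satisfies, by Dynkin's formula,
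\begin{equation}\label{series}
v=v(o)+\sum_nQ_nv_n,\qquad v_n(\gamma_n(s))=\int g_n(s,t)\,(f-\alpha v)(\gamma_n(t))\,m_n(dt),
\end{equation}
where $v_n\in2\|f\|\|m_n\|\,\mathcal L_n$. The sets $\mathcal L_n$ are compact in $\C(\Lambda_n)$. So by (N2) the functions $v$ with $\|f\|\le1$ extend to an equicontinuous family on $\Sigma$. Hence $R^0_\alpha$ extends to a Markov resolvent on $\Sigma$ which maps $\B$ into $\C(\Sigma)$ and whose kernels are carried by $\Lambda$.

Given $\eta>0$, take $n$ from (N3). The process stays within $\eta$ of its starting point until it reaches $\Lambda_n$, where it is Feller by Lemma \ref{SF}(2). It follows that $\alpha R^0_\alpha f\to f$ uniformly on $\Lambda$, hence on $\Sigma$, for $f\in\C(\Sigma)$. We thus have a Feller process on $\Sigma$. Its laws depend weakly continuously on the starting point and $\Lambda$ is dense, so its paths are continuous.

Make $\Delta$ a trap. From $x\in U_0$, run $\X$ until $\rho$ and continue from $\xi$ with the process just defined. This gives a diffusion $\Y^0$ on $E$, whose resolvent we again denote by $R^0_\alpha$. By Lemma \ref{SF} and (\ref{attract}), $R^0_\alpha(\B)\subset\C(E)$.

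Every $z\in Z$ is \emph{sticky}: started at $z$, the process almost surely spends positive time at $z$ during each interval $[0,t]$, $t>0$. Finally, (\ref{series}), (N4) and the choice of $m_n$ give
\begin{equation}\label{flat}
\int|v-v(z_j)|\,d\mu_j<\infty\qquad\text{for all $j$ and all }v\in R^0_1(\B).
\end{equation}

\paragraph{Step 4. Opening one entrance.}
By a \emph{door} we mean one of the following measures $\nu$ on stopped paths:
\begin{itemize}
\item[(i)] one of the $\nu_j$;
\item[(ii)] the excursion measure of the one-dimensional diffusion on $I_n$ from an endpoint in $\Lambda_{n-1}\setminus\{\Delta\}$, stopped on reaching $\Lambda_{n-1}$.
\end{itemize}
Each door starts at a point $z\in Z$. If $\rho$ denotes the duration of a path, then $\nu(1-e^{-\rho})<\infty$, and the paths leaving a neighborhood of $z$ have finite mass. The distribution $\mu$ of the endpoint satisfies (\ref{flat}) at $z$; in case (ii) this is trivial.

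Arrange the doors in a sequence, as follows. The doors into $I_1,I_2,\ldots$ come in this order. If $z_j\in I_n\setminus\Lambda_{n-1}$, then $\nu_j$ comes after the doors into $I_n$ and, if $z_j\notin\Lambda_{l-1}$, after those into $I_l$. Thus all doors preceding a door into $I_n$ start in $\Lambda_{n-1}$. We construct diffusions $\Y^k$ on $E$, with resolvents $R^k_\alpha$, such that
\begin{itemize}
\item[(a)] $\Delta$ is a trap and all points of $Z$ are sticky;
\item[(b)] $R^k_\alpha(\B)\subset\C(E)$ and $R^k_1(\B)\subset R^0_1(\B)$;
\item[(c)] $\Y^k$ moves like $\Y^0$ until it meets a starting point of one of the first $k$ doors.
\end{itemize}

Suppose that $\Y^{k-1}$ is given, and let the $k$-th door $\nu$ start at $z$. Since $z$ is sticky,
\[
u_\alpha:=\EE^\cdot e^{-\alpha T_z}=R^{k-1}_\alpha1_{\{z\}}\big/R^{k-1}_\alpha1_{\{z\}}(z)
\]
is continuous, and $u_1\in R^0_1(\B)$.

An \emph{excursion law} at $z$ is a $\sigma$-finite measure $N$ on continuous paths which start at $z$ and are stopped at $T_z\in(0,\infty]$. It is required to be Markovian for $\Y^{k-1}$ stopped at $z$, to satisfy $N(1-e^{-T_z})<\infty$, and to give finite mass to the paths leaving any neighborhood of $z$.

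We use It\^o's theory (\cite{It}, \cite{Sa}, \cite[Chapters III and V]{Bl}). The excursions of $\Y^{k-1}$ from $z$, indexed by the time spent at $z$, form a Poisson point process, stopped at the first infinite excursion. Its intensity is an excursion law $N$, which is zero if $z$ is a trap. Conversely, concatenating the excursions of a Poisson point process with any excursion law $\tilde N$ as intensity, with unit rate of time at $z$, gives a Markov process with continuous paths. This process agrees with $\Y^{k-1}$ until it visits $z$, and its resolvent satisfies
\begin{equation}\label{ito}
\tilde R_\alpha f(z)=\frac{f(z)+\tilde N\int_0^{T_z}e^{-\alpha t}f(X_t)\,dt}{\alpha+\tilde N(1-e^{-\alpha T_z})}.
\end{equation}

Let $N'$ be obtained by running a path under $\nu$ and continuing from its endpoint with $\Y^{k-1}$, until it is at $z$. By (c) and the order of the doors, $N'$ is Markovian for $\Y^{k-1}$ stopped at $z$. By (\ref{flat}),
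\[
N'(1-e^{-T_z})\le\nu(1-e^{-\rho})+\int(1-u_1)\,d\mu<\infty .
\]
If $O$ is an open neighborhood of $z$, then $1-u_1\ge c>0$ outside $O$. Hence $\PP^x[\tau_O<T_z]\le(1-u_1(x))/c$ for $x\ne z$, and the paths leaving $O$ have finite $N'$-mass. So $N'$ is an excursion law.

Define $\Y^k$ by the excursion law $N+\ve_kN'$, with $\ve_k>0$ to be chosen. Then
\[
R^k_\alpha f=R^{k-1}_\alpha f+\bigl(R^k_\alpha f(z)-R^{k-1}_\alpha f(z)\bigr)u_\alpha .
\]
So $\Y^k$ is a Feller diffusion satisfying (a)--(c). From (\ref{ito}) and $1-e^{-\alpha t}\le\alpha(1-e^{-t})$ we get, in the operator norm on $\B$,
\begin{equation}\label{small}
\|\alpha R^k_\alpha-\alpha R^{k-1}_\alpha\|\le2\ve_k\,N'(1-e^{-T_z})\qquad\text{for all }\alpha\ge1 .
\end{equation}
Moreover, for all open sets $A\subset O$ and all $x\in O$,
\begin{equation}\label{mono}
\PP^x_{k-1}[T_A<\tau_O]>0\quad\Longrightarrow\quad\PP^x_k[T_A<\tau_O]>0 .
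\end{equation}
Indeed, it suffices to consider $x=z\notin A$. The excursions which leave $O$ or never return have finite mass. So the probability is positive if and only if the excursion law charges $\{T_A<\tau_O\}$. This argument also shows that $\PP^z_k[T_A<\tau_O]>0$ whenever $\nu[T_A<\tau_O]>0$.

\paragraph{Step 5. Opening all entrances.}
We recall from \cite[Theorem 19.25]{Ka} that strong convergence of Feller resolvents, together with convergence of the starting points, implies weak convergence of the processes in Skorokhod space. Hence limits of diffusions have continuous paths, and expectations of bounded continuous path functionals converge uniformly in the starting point.

List all triples $(O,A,M)$, where $O,A\in\mathcal O$, $A\subset O$, and $M$ belongs to a fixed sequence of compacts exhausting $O$. For the $i$-th triple choose $g,h\in\C(E)$, $g,h\ge0$, with $\{g>0\}=O$ and $\{h>0\}=A$. Put
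\[
\Phi_i(\omega):=\int_0^\infty e^{-t}h(\omega_t)\min_{s\le t}g(\omega_s)\,dt,\qquad a_{ik}:=\min_{x\in M}\EE^x_k\Phi_i .
\]
The functional $\Phi_i$ is bounded and continuous, and it is positive exactly on $\{T_A<\tau_O\}$. By (\ref{small}) we may choose $\ve_k$ so small that the right side of (\ref{small}) is at most $2^{-k}$ and
\begin{equation}\label{protect}
a_{ik}\ge(1-2^{-k})\,a_{i,k-1}\qquad\text{for all }i\le k .
\end{equation}

Then $\alpha R^k_\alpha$ converges in operator norm, uniformly in $\alpha\ge1$. The limit is a Markov resolvent which maps $\B$ into $\C(E)$ and is strongly continuous on $\C(E)$. It belongs to a Feller diffusion $\Y$ on $E$, with trap $\Delta$, which satisfies (SF) by Lemma \ref{SF}(2).

All $\Y^k$ have the same restriction to $U_0$ as $\X$. This restriction is determined by the functionals $F(\omega)\min_{s\le t}g(\omega_s)$, where $g\in\C_c(U_0)$ and $F$ is bounded, continuous and depends on the path up to time $t$. So it is also the restriction of $\Y$.

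\paragraph{Step 6. Ellipticity.}
Fix $O\in\mathcal O$. For $x,y\in O$ write $x\to y$ if, for every open neighborhood $A\subset O$ of $y$, there is $k$ with $\PP^x_k[T_A<\tau_O]>0$. For fixed $x$, the set of such $y$ is closed in $O$. The sets $\{\PP^\cdot_k[T_A<\tau_O]>0\}$ are open, and increase with $k$ by (\ref{mono}). So the relation is transitive. Write $x\sim y$ if $x\to y$ and $y\to x$. We claim that the classes of $\sim$ are open.

By ellipticity of $\X$, every component of $O\cap U$ lies in one class. Further, every subarc of an $I_n$ which is contained in $O$ lies in one class. Indeed, $\Y^0$ moves along $I_n\setminus\Lambda_{n-1}$ in both directions, and there are doors at the remaining endpoints.

Let $x\in O\cap S_0$. Choose $\eta$ with $B(x,3\eta)\subset O$, where the ball is taken in $\Sigma$, and take $n$ from (N3). Let $y$ be in the support of $Q_n(x,\cdot)$. Let $J\subset O$ be a relatively open neighborhood of $y$ in $\Lambda_n$ consisting of finitely many subarcs issuing from $y$. By (N2), $Q_n(x',J)>0$ for all $x'$ in some open neighborhood $G\subset B(x,\eta)$ of $x$ in $\Sigma$.

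So each $x'\in G\cap\Lambda$ has a descent to $J$ within $O$, whence $x'\sim y$. By closedness, $y\to x'$ for all $x'\in G$. Started at any $x'\in G$, the process $\Y^0$ is in $\Lambda$ at almost all times. Hence $x'\to x''$ for some $x''\in G\cap\Lambda$, and so $x'\to y$. Thus $G$ lies in one class.

Now take $O'\in\mathcal O$ with $x\in O'\subset O$ and $O'\cap S_0\subset G$. Let $C$ be a component of $O'\setminus S_0$. It has a limit point in $G$, so its points lead to $G$. The door chosen for $(O',C)$ leads from a point of $G$ to $C$. Hence $O'$ lies in one class, and the claim is proved.

Since $O$ is connected, it is a single class. By compactness, for every $i$ we have $a_{ik}>0$ for all large $k$. By (\ref{protect}), $\min_M\EE^\cdot\Phi_i>0$ for the limit $\Y$. So $\Y$ has the ellipticity property in each $O\in\mathcal O$, and by a chain argument in every domain of $W$. By Lemma \ref{bauer}, its restriction to $W$ is an elliptic Bauer diffusion. This finishes the proof of Theorem \ref{main}.\qed

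\section{Proof of Proposition \ref{net}}\label{proof-net}

Call a parametrization $\gamma$ of an arc $I$ \emph{flat} if, for every $z_j\in I$,
\[
|\gamma^{-1}(y)-\gamma^{-1}(z_j)|=O\bigl(\beta_j(d(y,z_j)^3)\bigr)\qquad\text{as } I\ni y\to z_j .
\]
Flatness is preserved by piecewise linear changes of the parameter.

\begin{lemma}
Every arc has a flat parametrization.
\end{lemma}

\begin{proof}
In the $i$-th member of a countable base of $I$ choose a Cantor set $C_i$ containing no $z_j$, and a diffuse probability measure $\lambda_i$ on $C_i$. For $z_j\in I$, let $r_{ij}>0$ be the least value of $d(y,z_j)$ among the $y\in I$ for which the subarc $[z_j,y]$ meets $C_i$. Choose $0<t_i\le2^{-i}$ such that $t_i\le2^{-i}\beta_j(r_{ij}^3)$ for all $j\le i$ with $z_j\in I$.

The measure $\lambda:=\sum t_i\lambda_i$ is diffuse and has full support. If $d(y,z_j)<r_{ij}$ for all $i<j$, then $\lambda([z_j,y])\le\beta_j(d(y,z_j)^3)$. Parametrize $I$ by normalized $\lambda$-length.
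\end{proof}

Below, $\Gamma$ is the union of a finite network, and all arcs receive flat parametrizations. When arcs are added, a function on $\Gamma$ is extended by interpolation and keeps its name.

\begin{lemma}\label{forest}
Let $F\subset\Sigma$ be finite. By adding finitely many leaves to $\Gamma$ we can obtain $\Gamma'\supset F$ such that the descent from each $x\in\Gamma'$ reaches $\Gamma$ at a point nearest to $x$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma'$ has the descent property and $x\in F\setminus\Gamma'$. Follow a shortest geodesic from $x$ to $\Gamma$ up to its first point $x'$ in $\Gamma'$, and add this segment as a leaf. For $y$ on the segment, $d(y,\Gamma)=d(y,x')+d(x',\Gamma)$. So a point of $\Gamma$ nearest to $x'$ is also nearest to $y$.
\end{proof}

Leaves alone would produce discontinuous interpolations. The next lemma repairs this, for one pair of levels at a time.

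\begin{lemma}\label{bridges}
Let $f\in\C(\Gamma)$ and $a<b$. Suppose that $A:=\{f\le a\}$ and $B:=\{f\ge b\}$ are nonempty, and let
\[
D:=\{x\in\Sigma\colon d(x,A)=d(x,B)=d(x,\Gamma)\}.
\]
We can add finitely many bridges, each having both endpoints in $\Gamma$ and lying in a closed ball $\ov B(x,d(x,\Gamma))$, $x\in D$, such that the resulting set $\Gamma'$ has the following property. There are disjoint compacts $\hat A,\hat B$ such that $x\in\hat A$ {\rm(}resp.\ $x\in\hat B${\rm)} whenever $f\le a$ {\rm(}resp.\ $f\ge b${\rm)} at some point of $\Gamma'$ nearest to $x$.
\end{lemma}

\begin{proof}
Let $2r:=d(A,B)>0$. Suppose that some bridges have been added and that some $x_i\in D$ is no closer to them than to $\Gamma$. Take shortest geodesics from $x_i$ to $A$ and to $B$, and let $x_i'$ be their last common point. Then $d(x_i,x_i')\le d(x_i,\Gamma)-r$. The parts beyond $x_i'$ form an arc from $A$ to $B$. Its interior lies in the open ball $B(x_i,d(x_i,\Gamma))$, which misses $\Gamma$ and the earlier bridges. Add this arc.

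For $l>i$,
\[
d(x_l,\Gamma)\le d(x_l,x_i')\le2d(x_l,x_i)+d(x_l,\Gamma)-r ,
\]
so $d(x_l,x_i)\ge r/2$. By compactness the procedure stops, and then $d(\cdot,\Gamma')<d(\cdot,\Gamma)$ on $D$. Consequently the compacts
\[
\hat A:=\{d(\cdot,A)\le d(\cdot,\Gamma')+\ve\},\qquad\hat B:=\{d(\cdot,B)\le d(\cdot,\Gamma')+\ve\}
\]
are disjoint for $\ve=0$, and hence for some $\ve>0$.

On each new bridge, $f\le a$ exactly on a parameter interval $[0,s_1]$, and $f\ge b$ exactly on $[s_2,1]$. Here $s_1<s_2$ depend only on the values at the endpoints. After a piecewise linear change of parameter, the two corresponding subarcs have diameter less than $\ve$. Then $\hat A,\hat B$ have the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{net}]
Let $\mathcal F$ be countable and dense in $\C(\Sigma)$. List all quadruples $(i,f,a,b)$ with $i\ge0$, $f\in\mathcal F$ and rational $a<b$, in such a way that $i<k$ for the $k$-th one. Put $\Gamma_0:=\{o\}$ and $\delta_0:=1+\operatorname{diam}\Sigma$.

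At stage $k$ we construct $\Gamma_{k-1}\subset\Gamma_k'\subset\Gamma_k$. Take the $k$-th quadruple, and let $f_k$ be the interpolation of $f|_{\Gamma_i}$. Let $2r_k\in(0,\infty]$ be the distance between $\{f_k\le a\}$ and $\{f_k\ge b\}$ in $\Gamma_{k-1}$. Choose $\delta_k>0$ with
\[
\delta_k\le\delta_{k-1}/16,\qquad\delta_k\le r_k/5,\qquad\delta_k\le d(\hat A_{k-1},\hat B_{k-1})/11 ,
\]
omitting the last condition if these sets are undefined. By Lemma \ref{forest} add leaves so that $\Gamma_k'$ is $\delta_k$-dense and contains $z_k$. If $r_k<\infty$, apply Lemma \ref{bridges} to $\Gamma_k'$ and $f_k$ to obtain $\Gamma_k$, $\hat A_k$, $\hat B_k$. Otherwise put $\Gamma_k:=\Gamma_k'$. Clearly (N1) holds.

\emph{Proof of {\rm(N3)}.} A descent uses at most one bridge of stage $l$, and its diameter is at most $2\delta_l$. The leaves of stage $l+1$ which it uses all lie within $\delta_l$ of one point. Since $\sum_{l\ge k}4\delta_l<5\delta_k$,
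\begin{equation}\label{range}
\text{the arcs used by a descent from $x$ down to $\Gamma_k'$ lie in $B(x,5\delta_k)$.}
\end{equation}

\emph{Proof of {\rm(N2)}.} Consider the $k$-th quadruple. If $r_k=\infty$, one of the sets $\{f_k\le a\}$, $\{f_k\ge b\}$ is empty, and it remains empty on $\Lambda$. Otherwise, by Lemmas \ref{forest} and \ref{bridges}, their traces on $\Gamma'_{k+1}$ lie in $\hat A_k$ and $\hat B_k$, respectively.

Now let $x\in\Lambda$ with $f_k(x)\le a$. Some descent from $x$ reaches $\Gamma'_{k+1}$ at a point where $f_k\le a$. So $d(x,\hat A_k)\le5\delta_{k+1}$, by (\ref{range}). The same argument applies to $b$ and $\hat B_k$. Hence the two level sets in $\Lambda$ have distance at least $\delta_{k+1}$.

As $a<b$ are arbitrary rationals, the interpolation of $f|_{\Gamma_i}$ is uniformly continuous on $\Lambda$. Interpolation does not increase the supremum norm, so the same is true for every function in $\C(\Gamma_i)$. This gives (N2).

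\emph{Proof of {\rm(N4)}.} We first show that every point $y$ on a bridge of stage $l$ satisfies
\begin{equation}\label{far}
d(y,\Gamma_{l-1})\ge2\delta_l .
\end{equation}
The point $y$ is within $\delta_l$ of some $x$, which in turn is within $\delta_l$ of two points of $\Gamma_l'$ where $f_l\le a$ and $f_l\ge b$, respectively. These two points descend to nearest points of $\Gamma_{l-1}$, and the latter are at least $2r_l$ apart. So $2r_l\le2d(x,\Gamma_{l-1})+4\delta_l$, and $d(y,\Gamma_{l-1})\ge r_l-3\delta_l\ge2\delta_l$.

Fix $n,j$, put $z:=z_j$, and choose $k$ with $\Lambda_n\cup\{z\}\subset\Gamma_k$. Let $l>k$. By (\ref{far}) and Lemma \ref{forest}, the passage of a descent from $\Gamma_l$ to $\Gamma_l'$ at most doubles the distance to $z$. So does the passage from $\Gamma_l'$ to $\Gamma_{l-1}$.

Together with (\ref{range}), this shows that for every $l\ge k$, each descent from $x\in\Lambda$ reaches $\Gamma_k$ within distance
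\[
4^l\bigl(d(x,z)+5\delta_016^{-l}\bigr)
\]
of $z$. Choosing $16^{-l}$ comparable to $d(x,z)$, we obtain the bound $c\,d(x,z)^{1/2}$ for $x$ near $z$. By (N2), the same bound holds for the support of the interpolation kernel from $x$ to $\Gamma_k$, for all $x\in\Sigma$ near $z$.

For $w\in\mathcal L_n$, the function $Q_nw$ is $2$-Lipschitz in the parameter on each arc. Every $y\in\Gamma_k$ close to $z$ lies on one of the finitely many arcs of $\Gamma_k$ containing $z$. By flatness,
\[
|Q_nw(y)-Q_nw(z)|\le c'\beta_j(d(y,z)^3).
\]
We average this over the kernel, and use that $(c\,d(x,z)^{1/2})^3\le d(x,z)$ for $x$ near $z$. This gives (N4) near $z$. Elsewhere (N4) is trivial, since $|Q_nw|\le1$.
\end{proof}

\section{Appendix: Stable neighborhoods and two examples}

\begin{proposition}\label{nbhd}
For an elliptic Bauer diffusion, every closed set $K$ has arbitrarily small closed neighborhoods which are stable and locally connected.
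\end{proposition}

\begin{proof}
Taking locally finite unions, we may assume that $K$ is compact. Fix a metric, let $K_0:=K$, and let $\eta_0>0$ be small. Given $K_n$ and $\eta_n$, use Lemma \ref{bauer} to cover $K_n$ by the interiors of finitely many connected stable compacts which meet $K_n$ and have diameter at most $\eta_n$. Let $K_{n+1}$ be the union of these \emph{pieces}.

By Lemma \ref{SF}(3c) we may choose $\eta_n\le\eta_{n-1}/2$, $n\ge1$, so small that $\EE^\cdot e^{-T_{K_n}}\ge1-1/n$ within distance $2\eta_n$ of $K_n$. The compact $K':=\ov{\bigcup_nK_n}$ lies within distance $2\eta_n$ of $K_n$ for every $n$. Hence it is stable.

For a piece of $K_{n+1}$, consider all finite chains which start with it and continue with successively intersecting pieces of $K_{n+2},K_{n+3},\ldots$. The closure of their union is a continuum of diameter at most $4\eta_n$. These finitely many continua cover $K'$. So $K'$ is locally connected, by Sierpi\'nski's criterion \cite[Chapter VIII]{Na}.
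\end{proof}

\begin{proof}[Proof of Theorem \ref{soft}]
Let $\pi\colon X\to Y$ be the quotient map. Take a closed, stable, locally connected $K'$ with $K\subset K'\subset\pi^{-1}(N)$. Since $\pi$ is proper, $\pi(K')$ is locally connected. Apply Theorem \ref{glue} with $U:=X\setminus K'$ and the map $\pi\colon\partial U\to\pi(K')$.
\end{proof}

\begin{example}[Dirichlet forms do not suffice]\label{nosym}{\rm
Consider Brownian motion in $\R^2$ and $K:=[0,1]\times\{0\}$. Let $\vp\colon[0,1]\to[0,1]$ be the self-affine function obtained from the identity by repeating the following operation. Each linear piece is replaced by ten linear pieces of equal duration, which traverse the first half of its range five times and then the second half five times. Theorem \ref{glue} applies to $K$ and $\vp$.

However, no regular Dirichlet form on the quotient has the Brownian form as its part on $\R^2\setminus K$. Indeed, a continuous function in its domain would have finite Dirichlet integral off $K$. So its restriction $f$ to $S=[0,1]$ would satisfy
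\[
c:=\int_0^1\!\!\int_0^1\frac{|f(\vp(s))-f(\vp(t))|^2}{|s-t|^2}\,ds\,dt<\infty .
\]
Each dyadic interval $J$ of length $2^{-n}$ is the image of $5^n$ decimal intervals of length $10^{-n}$, and $\vp$ transports normalized Lebesgue measure on each of them to normalized Lebesgue measure on $J$. So the variance of $f$ on $J$ is at most $c\,5^{-n}$.

Comparing the means of $f$ on nested dyadic intervals, we see that its oscillation on $J$ is $O(5^{-n/2})=o(2^{-n})$. Thus $f$ is constant, which contradicts regularity.
}\end{example}

\begin{example}[Both hypotheses are needed]\label{noglue}{\rm
Let $x_n:=(2^{-n},0,0)\in\R^3$, let $\ve>0$ be small, and put
\[
K_0:=\{0\}\cup\bigcup\nolimits_{n\ge1}\ov B(x_n,\ve2^{-n}).
\]
This is a thinner version of a set in \cite[Section 5]{Ha}. It is stable for Brownian motion by Wiener's criterion. Let $X$ consist of two copies of $\R^3$, let $K$ consist of the two copies of $K_0$, and let $\vp$ identify only the two origins. We claim that no Bauer diffusion on the quotient is Brownian motion off $S$.

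Take a smooth $\chi$ with support in $B(0,1/4)$, $0\le\chi\le1$, and $\chi=1$ on $B(0,1/8)$. Put $\psi(y):=\ve\chi(y)/|y|$. For small $\ve$, the function
\[
w(x):=|x|^{-1/2}+\sum\nolimits_{n\ge1}2^{n/2}\psi(2^n(x-x_n))
\]
is superharmonic on $\R^3\setminus\{0\}$, because the Laplacian of $|x|^{-1/2}$ is $-\frac14|x|^{-5/2}$. Moreover, $w>\frac54\,2^{n/2}$ on $B(x_n,2\ve2^{-n})$, and $w<\frac54\,2^{n/2}$ on the boundary of $B(x_n,8\ve2^{-n})$. In the latter ball replace $w$ by its minimum with $\frac54\,2^{n/2}$.

The resulting function is positive and superharmonic off $0$, is constant near each ball of $K_0$, and tends to $\infty$ at $0$. Along any diffusion which is Brownian motion off $S$, it is therefore a supermartingale until $0$ is hit. So $0$ is never hit from another point, and the diffusion cannot pass from one copy to the other. If $V$ is a neighborhood of $0$ as in $(D_1)$ and $f$ is the indicator of one copy, then $H_Vf$ is discontinuous at $0$. This contradicts $(D_2)$.

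The same argument applies if $K$ consists of the two origins only. That set is locally connected, but not stable.
}\end{example}

\end{document}
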